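\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\para}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\pick}{\mathsf{pick}}
\newcommand{\Grow}{\mathsf{Grow}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}

\title{Subcubic Algorithms for Rabin Objectives in Graphs and MDPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Model checking asks whether a model of a system meets a specification. We consider graphs and Markov decision processes (MDPs) as models, and Streett objectives and their complements, Rabin objectives, as specifications. Streett objectives can be solved in near-linear time. For a Rabin objective with $k$ pairs on $n$ vertices and $m$ edges, the known algorithms handle one pair after the other and take time $\Ot(km)$. This is cubic for dense instances with $k=n$, and it is conditionally optimal for combinatorial algorithms.

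We give Las Vegas algorithms for graphs and MDPs with expected running time $\Ot(k^{0.686}n^2)$ for $k\le n$, and hence the first truly subcubic ones. Up to the time for reading the objectives, the same bound holds for solving $k$ arbitrary Streett objectives on one MDP. On dense models, each objective thus costs polynomially less than one pass over the edges. The main ingredient is an algorithm for Streett objectives that performs only $\Ot(n)$ simple operations on vertex sets and neighborhoods, however many edges there are.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper shows that checking $k$ fairness specifications on a dense model is polynomially cheaper than checking them one by one. As a consequence we obtain truly subcubic algorithms for Rabin objectives in graphs and Markov decision processes (MDPs). We introduce the setting, review what is known, and then state our results.

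\para{Models: Graphs and MDPs.}
A reactive system is modeled by a directed graph whose vertices are its states and whose infinite paths are its executions. In an MDP the successor of some vertices is drawn at random, so that nondeterministic and probabilistic behavior can be combined~\cite{BK08}. Dense graphs arise, for example, when several components take their steps synchronously.

\para{Specification: Streett and Rabin objectives.}
A Streett (strong fairness) objective lists pairs of requests and grants. It demands that every request that is made infinitely often is granted infinitely often. A Rabin objective is the complement of a Streett objective. Each class suffices to express all $\omega$-regular properties, after a product with a deterministic automaton. Algorithmically they differ, because a Streett objective is a conjunction over its pairs and a Rabin objective is a disjunction. We treat the common generalization, a disjunction of $k$ Streett objectives.

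\para{Satisfaction.}
A vertex of a graph is winning if some infinite path from it satisfies the objective. A vertex of an MDP is winning if the nondeterminism can be resolved so that the objective holds with probability~1. The task is to compute the set of winning vertices.

\paragraph*{Previous results.}
Let $n$ and $m$ be the numbers of vertices and edges, and let $b$ be the size of the objective. For Streett objectives, a sequence of improvements~\cite{EL87,HT96,CH14,CDHL16} led to the algorithms of Chatterjee, Dvo\v{r}\'ak, Henzinger and Svozil~\cite{CDHS19}, which take expected time $\Ot(m+b)$ for both models. They rely on the data structure of Bernstein, Probst and Wulff-Nilsen~\cite{BPW19} for maintaining strongly connected components (SCCs) under deletions. A deterministic data structure with total time $m^{1+o(1)}$ is now also available~\cite{BCK24}.

For a Rabin objective with $k$ pairs, the classical algorithm computes one decomposition per pair. This takes time $O(km)$ for graphs~\cite{EL87} and, using~\cite{CDHS19}, time $\Ot(km)$ for MDPs. Chatterjee, Dvo\v{r}\'ak, Henzinger and Loitzenbauer~\cite{CDHL16} reduced triangle detection to this problem and to related disjunctive problems. Hence a \emph{combinatorial} algorithm with running time $O(n^{3-\eps})$ for $k=\Theta(n)$ would give one for Boolean matrix multiplication. This leaves room for algebraic algorithms, but to our knowledge none was known to beat the bound $km$ by a polynomial factor. The difficulty is that each of the $k$ computations is sequential and visits the vertices in its own order. For MDPs, each of them may moreover need $\Theta(n)$ successive SCC decompositions.

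\paragraph*{Our contributions.}
Let $\MM(n,k)$ be the time needed to multiply an $n\times n$ matrix by an $n\times k$ matrix. Our main result (Theorem~\ref{thm:main}) computes the winning sets of $k$ Streett objectives of total size $b$ in an MDP, and the winning set of their disjunction, in expected time
\[
\Ot\bigl(n\sqrt{k\,\MM(n,k)}+b\bigr).
\]
For a Rabin objective with $k\le n$ pairs this is $\Ot(k^{0.686}n^2)$, and for $k\le n^{0.32}$ it is $\sqrt{k}\,n^{2+o(1)}$. The proof has three steps.

\begin{itemize}
\item First, we consider algorithms that see the edges only through \emph{neighbor queries}, which ask for the neighbors of a vertex in a dynamic vertex set. We show that the queries of many such algorithms can be served together by fast matrix multiplication (Section~\ref{sec:batch}).

\item Second, we maintain the SCCs of a graph under vertex deletions with $\Ot(n)$ set updates, queries and reported neighbors in total (Section~\ref{sec:scc}). This is the main technical step. It replaces the dependence on $m$ in~\cite{BPW19} by a dependence on $n$.

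\item Finally, we solve Streett objectives, maximal end-component decomposition and almost-sure reachability within the same budget of queries (Sections~\ref{sec:graphs} and~\ref{sec:mdps}). As a by-product we obtain a quantum algorithm for one Streett objective with running time $\Ot(n^{3/2}+b)$, in which the exponent $3/2$ is optimal.
\end{itemize}

Several ingredients are due to earlier work. The hierarchy of separators and the use of random roots in Section~\ref{sec:scc} follow~\cite{BPW19}, which builds on~\cite{RZ08,CHILP16}. That data structure scans the edges of the graph, so we cannot use it as a black box, and we give a self-contained version. Its new part is the maintenance of distances in Section~\ref{sec:balls}. Buffering updates between matrix products is standard in dynamic algorithms~\cite{DI05,San04}, as is recovering elements by isolating them~\cite{Sei95,GM11}. The removal of bad vertices follows~\cite{HT96,CDHS19}.

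The results have three limitations. They improve on $\Ot(km)$ only for sufficiently dense graphs, for instance when $m$ is polynomially larger than $n^2/k^{0.314}$. For $k=n$ our exponent is $(3+\omega)/2$, where $\omega$ is the exponent of matrix multiplication, whereas the reduction from triangle detection only suggests a lower bound of $\omega$. Finally, our algorithms are randomized, and we do not resolve whether the near-linear bounds of~\cite{CDHS19} can be attained deterministically.

\begin{table}[h]
\caption{Summary of results for $k\le n$. The old bounds are cubic for $m=\Theta(n^2)$ and $k=n$.}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Problem & New running time & Old running time\\ \hline
$k$ Rabin pairs, graphs & $\Ot(k^{0.686}n^2)$ & $O(km)$~\cite{EL87}\\
$k$ Rabin pairs, MDPs & $\Ot(k^{0.686}n^2)$ & $\Ot(km)$~\cite{CDHL16,CDHS19}\\
$k$ Streett objectives, graphs and MDPs & $\Ot(k^{0.686}n^2+b)$ & $\Ot(km+b)$~\cite{CDHS19}\\
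$k$ reachability objectives, MDPs & $\Ot(k^{0.686}n^2)$ & $\Ot(km)$~\cite{CDHL16,CDHS19}\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}

Let $G=(V,E)$ be a directed graph with $V=\{1,\dots,n\}$ and $n\ge2$. We write $\Out(v)$ and $\In(v)$ for the successors and predecessors of $v$, and $G[X]$ for the subgraph induced by $X$. The notation $\Ot$ hides factors polylogarithmic in $n$, and $k$ and $b$ are at most polynomial in $n$.

An \emph{MDP} consists of a graph in which every vertex has a successor, a partition of $V$ into \emph{player-1 vertices} $V_1$ and \emph{random vertices} $V_R$, and for each $v\in V_R$ a probability distribution with support $\Out(v)$. A graph is an MDP with $V_R=\emptyset$. A \emph{play} is an infinite path. A \emph{strategy} assigns a successor to every finite path that ends in $V_1$. Together with a start vertex it induces a probability measure on plays. An \emph{objective} $\phi$ is a measurable set of plays. Its \emph{winning set} $\Win(\phi)$ contains the vertices from which some strategy gives $\phi$ probability~1.

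The objective $\Reach(T)$ contains the plays that visit $T\subseteq V$. A \emph{Streett objective} is given by pairs $(L_j,U_j)$ of vertex sets. A play satisfies it if, for all $j$, it visits $L_j$ finitely often or $U_j$ infinitely often. Its \emph{size} is $\sum_j(1+|L_j|+|U_j|)$. The \emph{Rabin objective} with the same pairs is its complement. A Rabin objective with $k$ pairs is thus the union of $k$ Streett objectives of size $O(n)$, where the $j$-th has the two pairs $(U_j,\emptyset)$ and $(V,L_j)$.

An \emph{end-component} is a set $X$ such that $G[X]$ is strongly connected and has an edge, and $\Out(v)\subseteq X$ for all $v\in X\cap V_R$. The inclusion-maximal ones are the \emph{MECs}. An end-component $X$ is \emph{good} for a Streett objective if, for all $j$, it is disjoint from $L_j$ or intersects $U_j$. In graphs we speak of \emph{good components}.

\begin{lemma}[see \cite{dA97} and {\cite[Section~10.6]{BK08}}]\label{lem:known}
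The following hold in every MDP.
\begin{enumerate}
\item From any vertex of an end-component, player~1 can reach any other vertex of it with probability~1.
\item Let $\phi_1,\dots,\phi_k$ be Streett objectives, and let $T$ be the union of the end-components that are good for at least one of them. Then $\Win(\phi_1\cup\dots\cup\phi_k)=\Win(\Reach(T))$.
\item Let $W=\Win(\Reach(T))$. Every random vertex of $W\setminus T$ has all its successors in $W$, and every vertex of $W$ has a path to $T$ in $G[W]$.
\end{enumerate}
\end{lemma}

The bound $\MM(n,k)\ge n^2+nk$ refers to matrices with integer entries of $O(\log n)$ bits. Since $\omega<2.372$~\cite{ADV25}, splitting into square blocks gives $\MM(n,k)=\Ot(n^2k^{0.372})$ for $k\le n$. Any better bound on $\omega$ improves our results accordingly. Moreover, $\MM(n,k)=n^{2+o(1)}$ for $k\le n^{0.32}$~\cite{VXXZ24}.

A \emph{query algorithm} has no direct access to $E$. It can create any number of \emph{stored sets} of vertices, which start empty, and it can insert or delete single vertices. Each of these operations has \emph{cost}~1. A \emph{neighbor query} names a vertex $v$, a direction, two stored sets $W'\subseteq W$, and a number $t\ge0$. It concerns the set
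\[
Y=\Out(v)\cap(W\setminus W')\qquad\text{or}\qquad Y=\In(v)\cap(W\setminus W').
\]
The answer is the sorted list of $Y$ if $|Y|\le t$, and the word ``large'' otherwise. The query has cost $1+\min(t,|Y|)$. The \emph{cost} of a run is the total cost of its operations and queries. Its \emph{time} is the remaining running time, that is, without the work for serving them. All our query algorithms are Las Vegas: their output is always correct.

\section{Answering Neighbor Queries}\label{sec:batch}

\begin{theorem}\label{thm:batch}
Consider $k$ query algorithms on the same graph, each of expected cost at most $Q$, where $n\le Q\le n^{O(1)}$. Let $T$ be the sum of their expected times. Then all their outputs can be computed in expected time $\Ot\bigl(Q\sqrt{k\,\MM(n,k)}+T\bigr)$.
\end{theorem}

\begin{proof}
We restart an algorithm with fresh random bits whenever the cost of its current attempt exceeds $2Q$. An attempt has cost $O(Q)$ and succeeds with probability at least $1/2$. So the expected times at most double. Moreover, the largest total cost $Q^*$ of any of the $k$ algorithms has expectation $O(Q\log(k+1))$. From now on we fix the random bits of the algorithms. This fixes all their operations, because each query has a unique answer.

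We build the adjacency matrix and set $B=\lceil\sqrt{\MM(n,k)/k}\,\rceil$. A \emph{scale} is a power of two $c$ with $1\le c<2n$. For each scale we draw $\lceil2\log_2n\rceil$ independent random functions from $V$ to $\{1,\dots,2c\}$. Their preimages are the \emph{buckets} of that scale. The \emph{$c$-sketch} of a set $Y$ consists of the number and the sum of the elements of $Y$ in each bucket of scale $c$.

For every stored set $W$ and every scale $c$ we keep a table and a log. The table holds the $c$-sketches of $\Out(v)\cap W_0$ and $\In(v)\cap W_0$ for all $v$, where $W_0$ is an earlier value of $W$. The log lists the changes of $W$ since then. Initially $W_0=\emptyset$, and the all-zero table is not stored. When the log reaches $cB$ entries, we recompute the table for the current set and clear the log.

\para{Recomputing tables.}
A table of scale $c$ is given by $O(c\log n)$ products of the adjacency matrix, or its transpose, with a vector. Each algorithm causes at most $Q^*/(cB)$ recomputations at scale $c$. It therefore needs $O(Q^*\log^2n/B)$ matrix-vector products in all. We run every algorithm until it needs its next product or halts. We then serve all waiting algorithms by two matrix multiplications, and repeat. This takes time $\Ot(Q^*\MM(n,k)/B)$, which includes writing down the vectors.

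\para{Answering a query.}
Let $Y$ be the set that the query concerns. Its $c$-sketch can be found in time $\Ot(cB)$. To this end we read the table entries of $v$ for $W$ and $W'$, correct them using the logs and the adjacency matrix, and subtract.

The $1$-sketch gives $|Y|$, which settles the query if $|Y|=0$ or $|Y|>t$. Otherwise we compute the $c$-sketch for the scale with $|Y|\le c<2|Y|$. Each bucket that contains exactly one element of $Y$ reveals that element. Under each random function, a given element is alone in its bucket with probability at least $1/2$. So all of $Y$ is revealed with probability at least $1-1/n$. If fewer than $|Y|$ distinct elements are revealed, we compute $Y$ directly in time $\Ot(n)$. The expected time is thus $\Ot(B)$ per unit of cost.

Apart from the time of the algorithms themselves, the total is $\Ot(n^2+Q^*\MM(n,k)/B+kQ^*B)$. The claim follows from the choice of $B$ and the bound on the expectation of $Q^*$.
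\end{proof}

\section{Decremental SCCs}\label{sec:scc}

In this section vertices are deleted one at a time, and $A$ denotes the set of remaining vertices. A \emph{move} takes a subset out of one part of a partition and makes it a new part. What is left of the old part keeps its identity, and empty parts are discarded.

\begin{theorem}\label{thm:scc}
There is a query algorithm that maintains the SCCs of $G[A]$. For every deletion sequence that is fixed in advance, its expected total cost and time are $\Ot(n)$. It starts from the partition $\{V\}$ and, apart from dropping the deleted vertices, changes it only by moves. Every vertex is moved $O(\log n)$ times.
\end{theorem}

\subsection{Picking a Neighbor}\label{sec:pick}

We need to select a neighbor in a shrinking set so that the selection rarely has to be repeated. For each $j\in\{1,\dots,\lceil\log_2n\rceil+1\}$ we draw $\Theta(\log n)$ independent sets, each of which contains every vertex independently with probability $2^{-j}$. Call all these sets $Z_1,\dots,Z_\lambda$, so that $\lambda=O(\log^2n)$. With every stored set $W$ we also store the sets $W\cap Z_i$. This multiplies the cost of updates by $\lambda+1$.

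Let $Y$ be a set that a neighbor query can concern. One query with $t=0$ tests whether $Y$ is empty. For nonempty $Y$, the procedure $\pick(Y)$ finds the first $i$ with $|Y\cap Z_i|=1$, using queries with $t=1$, and returns the element of $Y\cap Z_i$. This has cost $O(\lambda)$. If there is no such $i$, we say that the call \emph{fails}. It then lists $Y$ and returns the least element.

\begin{lemma}\label{lem:pick}
For every constant $\gamma$, the constant in $\lambda$ can be chosen so that $\pick(Y)$ fails with probability at most $n^{-\gamma}$ for each fixed nonempty $Y$. If $Y_1\supseteq Y_2\supseteq\cdots$ and no call fails, then the calls $\pick(Y_1),\pick(Y_2),\dots$ return at most $\lambda$ distinct vertices.
\end{lemma}

\begin{proof}
Choose $j$ such that $x=|Y|2^{-j}$ lies in $(1/4,1/2]$. Each set drawn for this $j$ contains exactly one element of $Y$ with probability at least $x(1-x)\ge 3/16$. This gives the first claim. For fixed $i$, the sets $Y_1\cap Z_i,Y_2\cap Z_i,\dots$ form a chain, so at most one singleton occurs among them. This gives the second claim.
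\end{proof}

\subsection{Layers and Clusters}

A \emph{layer} consists of a set $S\subseteq A$ and a partition of $A\setminus S$ into \emph{parts}, which are stored sets. We require the following properties.
\begin{itemize}
\item[(L1)] After the initialization and after each deletion has been processed, the parts are the SCCs of $G[A\setminus S]$.
\item[(L2)] Apart from dropping deleted vertices, the layer changes only by moves. Here we also count the transfer of vertices from a part to $S$ as a move.
\item[(L3)] Every vertex is moved at most $\ell=\lfloor\log_{3/2}n\rfloor+1$ times.
\end{itemize}
The \emph{weight} of a layer is the number of vertices that ever belong to $S$. Taking $S=A$ gives a layer of weight $n$, and a layer of weight $0$ maintains the SCCs of $G[A]$.

Given a layer with set $S$, we construct a new layer with set $S'\subseteq S$ and at most half the weight. The parts of the new layer are called \emph{clusters}, and the word \emph{part} is reserved for the given layer. The given layer always finishes its processing first and reports its moves. Initially $S'=\emptyset$ and $V$ is the only cluster.

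\para{Distances.}
Fix a cluster $C$, and let $N$ be its size at the time of its creation. The \emph{length} of a path is the number of its vertices that lie in $S$, endpoints included. Let $d(u,v)$ be the least length of a path from $u$ to $v$ in $G[C]$, or $\infty$ if there is none. Distances satisfy the triangle inequality. They never decrease over time, because $C$ only shrinks and a vertex leaves $S$ only by being deleted. We define the balls
\[
B_j^+(v)=\{u\in C\mid d(v,u)\le j\},\qquad B_j^-(v)=\{u\in C\mid d(u,v)\le j\},
\]
and the parameters
\[
\eps=\frac1{2\ell},\qquad \rho=\lceil\log_{1+\eps}n\rceil+2=O(\log^2n),\qquad \Delta=5\rho+1.
\]
A vertex $r$ is \emph{central} if $r\in C$ and the set $K(r)=B^+_{2\rho}(r)\cap B^-_{2\rho}(r)$ has more than $N/3$ elements. A vertex that is not central for $C$ never becomes central for $C$.

\para{Growing and cutting balls.}
For $X=B^+_j(v)$ with $j\ge1$, let $\partial X$ be the set of successors of $X$ in $C\setminus X$. Then $\partial X\subseteq S$, and $B^+_{j+1}(v)\cap S$ is the disjoint union of $X\cap S$ and $\partial X$. The procedure $\Grow^+(v)$ returns $X=B_j^+(v)$ and $\partial X$ for the least $j\ge1$ with
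\begin{equation}\label{eq:sparse}
|\partial X|\le\eps\,|X\cap S|.
\end{equation}
This $j$ is at most $\rho$. Otherwise $|B_2^+(v)\cap S|\ge1$ and hence $|B^+_{\rho+1}(v)\cap S|\ge(1+\eps)^{\rho-1}>n$.

The procedure keeps the vertices it has seen in a stored set. It scans them in the order of their distance from $v$, and each scan is one query for the unseen successors in $C$. When it returns it has seen exactly $X\cup\partial X$, so its cost and time are $\Ot(|X|+|\partial X|)$. When run with \emph{budget} $t$, it gives up as soon as it would see more than $t$ vertices. By using the size bound of the queries, its cost and time are then $\Ot(t)$. The procedure $\Grow^-(v)$ is the same in the reversed graph.

The operation $\Cut(X)$ moves $\partial X$ from $C$ to $S'$ and moves $X$ from $C$ into a new cluster.

\para{Algorithm Description.}
Each cluster has a central \emph{root} $r$, and we maintain the balls $B^\pm_j(r)$ for $0\le j\le\Delta$. Vertices that are far from the root are cut off. A root that is no longer central is replaced by a random one. Algorithm~\ref{alg:repair} gives the details. It is called for each new cluster, which has no root yet, and for each cluster in which a vertex was deleted or was moved by the given layer. Pending clusters are handled in the order of their least vertices.

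\begin{algorithm}[t]
\small
\caption{\textsc{Repair}}\label{alg:repair}
\KwIn{A cluster $C$ that had size $N$ when it was created}
\While{$C\ne\emptyset$}{
  \lIf{the root of $C$ has been deleted}{drop it}
  \lIf{$C$ has a root $r$}{update its balls, and drop $r$ if it is not central}
  \uIf{$C$ has no root}{
    $v\gets\min C$\;
    Run $\Grow^+(v)$ and $\Grow^-(v)$ with budgets $1,2,4,\dots$ until one of them returns a ball of size at most $2N/3$, or both return\;\label{line:double}
    \lIf{a returned ball $X$ has $|X|\le2N/3$}{$\Cut(X)$, preferring $\Grow^+$}
    \lElse{choose the root uniformly from the intersection of the two balls}\label{line:root}
  }
  \uElseIf{$C\ne B^-_\Delta(r)$}{$\Cut\bigl(\Grow^+(\min(C\setminus B^-_\Delta(r)))\bigr)$\;}
  \uElseIf{$C\ne B^+_\Delta(r)$}{$\Cut\bigl(\Grow^-(\min(C\setminus B^+_\Delta(r)))\bigr)$\;}
  \lElse{\Return}
}
\end{algorithm}

\begin{lemma}\label{lem:cuts}
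\begin{enumerate}
\item The set $Y$ from which a root is chosen has more than $N/3$ elements, and all of them are central at that moment.
\item If $\Cut(X)$ is performed while $C$ has a root $r$, then $X\cup\partial X$ is disjoint from $B^+_{4\rho}(r)\cap B^-_{4\rho}(r)$.
\item Every cut satisfies $|X|\le2N/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both balls have more than $2N/3$ elements and $|C|\le N$, so $|Y|>N/3$. For $u,w\in Y$ we have $d(u,w)\le d(u,v)+d(v,w)\le2\rho$. Thus $Y\subseteq K(u)$ for all $u\in Y$.

(2) By symmetry, let $X$ be returned by $\Grow^+(v)$, where $d(v,r)>\Delta$. Every $w\in X\cup\partial X$ has $d(v,w)\le\rho+1$, and hence $d(w,r)>4\rho$.

(3) If $C$ has no root, this is tested. Otherwise the root $r$ is central, and $X$ is disjoint from $K(r)$ by~(2).
\end{proof}

\begin{proposition}\label{prop:layer}
The set $S'$ and the clusters form a layer whose weight is at most half the weight of the given layer. Every vertex belongs to at most $\ell$ clusters over time, and every part of the given layer lies inside a cluster.
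\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cuts}(3), the initial sizes of the successive clusters of a vertex decrease by a factor of at least $3/2$. So a vertex belongs to at most $\ell$ clusters and is moved at most $\ell$ times. This proves (L3), and (L2) holds by construction. Every cut moves a vertex, and a newly chosen root is central, so \textsc{Repair} terminates. By~\eqref{eq:sparse}, a cut adds at most $\eps|X\cap S|$ vertices to $S'$. The new weight is therefore at most $\eps\ell=1/2$ times the old one.

We claim that every SCC of $G[A\setminus S']$ lies inside one cluster at all times. This holds initially and is preserved by deletions. After $\Cut(X)$, every SCC lies inside a former cluster. It cannot meet both $X$ and the rest of $C$, since in one of the two directions there is no edge between them. This proves the claim. Since $S'\subseteq S$, it follows that every part lies inside a cluster.

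When \textsc{Repair} returns from a nonempty cluster $C$, every vertex has a path to and from the root in $G[C]$. Together with the claim, this gives (L1).
\end{proof}

\begin{lemma}\label{lem:roots}
Fix the deletion sequence and the evolution of the given layer. Conditioned on any history up to the creation of a cluster, the expected number of roots chosen for it is at most $12$.
\end{lemma}

\begin{proof}
By \emph{step} $t$ we mean the processing of the $t$-th deletion, where step $0$ is the initialization. Let $A_t$ and $S_t$ be the sets $A$ and $S$ that the new layer sees in step $t$. Suppose that a root $r$ is chosen from $Y$ in step $t_0$, when the cluster equals $C_0$.

For $u\in Y$, let $\tau(u)$ be the least $t>t_0$ such that $u$ would not be central if the cluster were $C_0\cap A_t$ and lengths were given by $S_t$. Let $\tau(u)=\infty$ if there is no such $t$. The function $\tau$ does not depend on $r$. The actual cluster in step $t$ is a subset of $C_0\cap A_t$, so $u$ is not central from step $\tau(u)$ on.

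We show that $r$ is not dropped before step $\tau(r)$. Let $t_0\le t<\tau(r)$. In $G[C_0\cap A_t]$, with lengths given by $S_t$, more than $N/3$ vertices have paths of length at most $2\rho$ from and to $r$. Choose such paths, and let $F$ be the set of all their vertices. Up to the end of step $t$, no vertex of $F$ is deleted and these paths have length at most $2\rho$. So, as long as $F\subseteq C$, the root is central and $F\subseteq B^+_{4\rho}(r)\cap B^-_{4\rho}(r)$. By Lemma~\ref{lem:cuts}(2), the next cut then leaves $F$ inside $C$. By induction over the cuts, $r$ is still the root at the end of step $t$.

Call the choice \emph{lucky} if $\tau(u)\le\tau(r)$ for at least half of the vertices $u\in Y$. Whatever the past, a choice is lucky with probability at least $1/2$. Between a lucky choice and the moment its root is dropped, more than $N/6$ vertices cease to be central. This can happen at most five times. Hence there are at most six lucky choices, and the bound follows.
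\end{proof}

\subsection{Maintaining the Balls of a Root}\label{sec:balls}

All vertices of a part have the same distances. So it is enough to hold one outgoing edge per part that justifies its distance to the root. The difficulty is that a part can split. Its internal edges then become outgoing edges, and we cannot afford to revisit the vertices that stayed behind. We look for these edges from the side of the moved vertices instead.

\begin{lemma}\label{lem:balls}
Let $r$ be a root of a cluster $C$ of initial size $N$. The balls $B_j^\pm(r)$ for $0\le j\le\Delta$ can be maintained until $r$ is dropped. If no call of $\pick$ fails, the total cost and time are $\Ot(N)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the balls $B_j^-(r)$. The \emph{nodes} are the parts contained in $C$ and the singletons $\{u\}$ with $u\in S\cap C$. The nodes partition $C$, and every ball is a union of nodes. In particular, a cut removes whole nodes from $C$.

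We keep stored sets $R_0,\dots,R_\Delta\subseteq C$, initially equal to $C$, and put $R_{-1}=\emptyset$. They only shrink, they are unions of nodes, and they satisfy $R_j\supseteq B_j^-(r)$. An \emph{item} is a pair $(D,j)$ such that $D\subseteq R_j$ is a node. Its \emph{target} is $R_j\setminus D$ if $D$ is a part, and $R_{j-1}$ if $D$ is a singleton from $S$. The item is \emph{exempt} if $r\in D$ and $d(r,r)\le j$. It is \emph{supported} if it is exempt or there is an edge from $D$ to its target.

To update the balls, we first take note of all moves of the given layer and remove from all sets $R_j$ the vertices that left $C$. We then proceed in \emph{rounds}. A round determines all unsupported items $(D,j)$, and afterwards removes each such $D$ from $R_j$. We stop when all items are supported.

\para{Correctness.}
Suppose that $D\subseteq B^-_j(r)$. If $r\in D$, then $(D,j)$ is exempt. Otherwise consider a shortest path from $D$ to $r$ and its first vertex outside $D$. This vertex lies in $B^-_j(r)$, and it lies in $B^-_{j-1}(r)$ if $D$ is a singleton from $S$. So the item is supported, and the rounds preserve $R_j\supseteq B^-_j(r)$. Deletions, moves and cuts preserve this inclusion because distances never decrease.

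Conversely, suppose that all items are supported. We show $R_j\subseteq B^-_j(r)$ by induction on $j$. The claim is clear for exempt items. For the other singletons from $S$ it follows from the claim for $j-1$. The parts are SCCs of $G[A\setminus S]$, so we can treat them in reverse topological order. A part that is not exempt has an edge to a node of $R_j$ that was treated before, and its own vertices add nothing to the length.

\para{Finding supporting edges.}
Each item $(D,j)$ has a stack of \emph{watchers}. There are two kinds.
\begin{itemize}
\item A \emph{tail watcher} $x$ sees the successors of $x$ in the target, provided that $x\in D$.
\item A \emph{head watcher} $y$ sees the predecessors of $y$ in $D$, provided that $y$ is in the target.
\end{itemize}
If its condition does not hold, a watcher sees nothing. Otherwise the set it sees is one that a neighbor query can concern.

Items are created when $r$ is chosen and when a move of the given layer creates new nodes. A new item gets a tail watcher for each of its vertices. When vertices are moved out of a part $D$, we push a head watcher for each of them onto the stack of every item $(D,j)$.

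A \emph{search} for an item pops watchers as long as the top watcher sees nothing. If a watcher remains, the search applies $\pick$ to the set that the top watcher sees. This gives an edge from $D$ to the target, which the item \emph{records}. The record becomes \emph{void} when the tail of the edge leaves $D$ or its head leaves the target. Both events are permanent. In each round we search exactly for the items that are not exempt and have no valid record. To find these items, we register every record at its two endpoints, and we revisit the items of the former node of $r$ whenever $r$ is moved.

Every edge from $D$ to the target is seen by a watcher on the stack. This holds when the item is created, and popping a watcher that sees nothing preserves it. A new edge of this kind arises only when its head is moved out of $D$, and then a head watcher is pushed. Hence a search empties the stack only if there is no edge from $D$ to the target. The rounds are therefore implemented correctly.

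\para{Cost.}
We claim that the sets that a watcher sees, at the moments when a search finds it on top, form a decreasing chain. This is clear for head watchers, and for the tail watchers of singletons from $S$, since $D$ and the sets $R_j$ only shrink.

Let $x$ be a tail watcher of a part $D$. Suppose that it sees $y$ at one such moment but did not at an earlier one. Then $y$ was moved out of $D$ in between. So a head watcher $y$ was pushed above $x$, and it was popped before the later moment. But $x\in D$ and $y\in R_j$ hold at the later moment, and therefore at all earlier moments. The head watcher thus saw $x$ all the time and cannot have been popped. This contradiction proves the claim.

A search for an item takes place only when all its earlier records are void. So the vertices picked for one watcher are distinct. By the claim and Lemma~\ref{lem:pick}, there are at most $\lambda$ of them. By (L3) there are $O(N\ell)$ watchers for each $j$, and hence $O(N\ell\Delta\lambda)$ records in total. Each watcher and each record needs polylogarithmic cost and time. Finally, each vertex leaves each $R_j$ at most once, every round except the last one of an update removes a vertex, and there are $O(N\ell)$ updates.
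\end{proof}

As vertices leave the balls, we also update the number $|K(r)|$ and search trees for the sets $C\setminus B_\Delta^\pm(r)$. The tests in Algorithm~\ref{alg:repair} then take logarithmic time.

\begin{proof}[Proof of Theorem~\ref{thm:scc}]
We start with the layer $S=A$ and apply the construction $\lfloor\log_2n\rfloor+1$ times. The root choices of the different layers and the sets $Z_i$ use independent random bits. By Proposition~\ref{prop:layer}, the last layer has weight $0$. So it maintains the SCCs of $G[A]$ in the required manner.

The sets $Z_i$ influence which edges are recorded, but not which items are supported. Thus the clusters, the roots, and the sets $R_j$ at the start of each round depend only on the deletion sequence and the root choices. For each layer, only the root choices in that layer and in the layers below it matter. In particular, Lemma~\ref{lem:roots} applies to each layer after we fix the root choices below it.

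Suppose first that no call of $\pick$ fails, and consider one layer. If Line~\ref{line:double} leads to $\Cut(X)$, then the last budget is less than $2(|X|+|\partial X|)$. So every cut is found and performed with cost and time $\Ot(|X|+|\partial X|)$. By (L3), this sums to $\Ot(n)$. Choosing a root and maintaining its balls needs $\Ot(N)$ by Lemma~\ref{lem:balls}. The initial sizes $N$ of all clusters sum to at most $n\ell$. By Lemma~\ref{lem:roots}, the expected sum of $N$ over all chosen roots is therefore at most $12n\ell$.

It remains to account for failures. A dropped root is never central again, so a cluster has at most $N$ roots. Hence, even with failures, the number of rounds, the cost and the time are bounded by a polynomial in $n$ whose degree does not depend on $\gamma$. Fix the random bits for the root choices. The arguments of $\pick$ then belong to a family of polynomially many sets that does not depend on the sets $Z_i$: one set for each round, item, vertex and kind of watcher. By Lemma~\ref{lem:pick} and a union bound, for a sufficiently large constant $\gamma$ the runs with a failure contribute $O(1)$ to the expectations.
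\end{proof}

\section{Graphs with Rabin Objectives}\label{sec:graphs}

We now give a query algorithm for one Streett objective of size $b$ in a graph. Theorem~\ref{thm:batch} then allows us to run $k$ copies together.

\para{Bad vertices.}
Let $v\in A$, and let $C$ be its SCC in $G[A]$. We call $v$ \emph{bad} if
\begin{itemize}
\item[(B1)] $G[C]$ has no edge, or
\item[(B2)] $v\in L_j$ and $C\cap U_j=\emptyset$ for some $j$.
\end{itemize}

\begin{algorithm}[h]
\small
\caption{\textsc{AllGood}}\label{alg:good}
Initialize the data structure of Theorem~\ref{thm:scc} with $A=V$\;
\lWhile{there is a bad vertex}{delete the least bad vertex}
\Return the SCCs of $G[A]$\;
\end{algorithm}

\begin{lemma}\label{lem:goodcost}
Algorithm~\ref{alg:good} has expected cost $\Ot(n)$ and expected time $\Ot(n+b)$.
\end{lemma}

\begin{proof}
The least bad vertex is determined by the input and by $A$. So the input fixes the deletion sequence, and Theorem~\ref{thm:scc} applies.

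To find the bad vertices, we follow the reported moves on a copy of the partition. We mark a vertex as soon as (B1) or (B2) holds with its current part in place of $C$. Both conditions persist when parts shrink. Hence, whenever the parts are the SCCs, the marked vertices of $A$ are exactly the bad ones.

For (B1) it suffices to test for a self-loop when a vertex becomes a part by itself. This is one query. For (B2) we keep a dictionary indexed by a part and an index $j$. It stores the number of vertices of $U_j$ in the part, and a search tree of the vertices of $L_j$ in the part that have not yet been marked because of $j$. After a move or a deletion we transfer or remove the entries of the vertices involved, and then inspect the keys that were touched. Initially we inspect all keys. If the number for a key is zero, we mark the vertices in its tree and empty the tree. Each membership of a vertex in a set $L_j$ or $U_j$ is transferred $O(\log n)$ times and removed at most once. This takes time $\Ot(b)$ and needs no queries.
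\end{proof}

\begin{proposition}\label{prop:good}
Algorithm~\ref{alg:good} returns the maximal good components.
\end{proposition}

\begin{proof}
Let $X$ be a good component. As long as $X\subseteq A$, it lies inside one SCC of $G[A]$, and so none of its vertices is bad. Hence $X$ lies inside one of the returned sets. Conversely, every returned set is an SCC without bad vertices, and thus a good component.
\end{proof}

The winning set consists of the vertices that can reach a good component. A backward search that queries the unseen predecessors of each vertex it reaches finds this set with cost $O(n)$. In a graph, the winning set of a union of objectives is the union of their winning sets. Theorem~\ref{thm:batch} with $Q=\Ot(n)$ now gives the following result.

\begin{theorem}\label{thm:graphs}
In a graph, the winning set of a Rabin objective with $k$ pairs can be computed in expected time $\Ot\bigl(n\sqrt{k\,\MM(n,k)}\bigr)$.
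\end{theorem}

\section{Algorithms for MDPs}\label{sec:mdps}

We extend Algorithm~\ref{alg:good} to end-components, use it for almost-sure reachability, and combine the two.

\subsection{Good End-Components and MEC Decomposition}

In an MDP we also call a vertex $v$ with SCC $C$ bad if
\begin{itemize}
\item[(B3)] $v\in V_R$ and $\Out(v)\not\subseteq C$.
\end{itemize}
Here $\Out(v)$ refers to the input graph, so it includes deleted successors.

\begin{proposition}\label{prop:ec}
The maximal good end-components for a Streett objective of size $b$ can be computed with expected cost $\Ot(n)$ and expected time $\Ot(n+b)$. In particular, the MECs can be computed with expected cost and time $\Ot(n)$.
\end{proposition}

\begin{proof}
We run Algorithm~\ref{alg:good} with the extended notion of bad vertices. Condition (B3) does not hold for any vertex of an end-component that is contained in $A$. An SCC in which it holds for no vertex contains all successors of its random vertices. So the proof of Proposition~\ref{prop:good} carries over. The input still fixes the deletion sequence.

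Condition (B3) persists when parts shrink, and it holds for no vertex of the initial part $V$. To detect it, we store for each part $C$ the set $C^R$ of its random vertices that have not yet been marked because of (B3). Suppose that a set $X$ leaves $C$, either by a move or as a single deleted vertex. We first remove $X$ from $C^R$ and, in the case of a move, form $X^R$ from the removed vertices. For each $x\in X$ we then list $\In(x)\cap C^R$, mark the listed vertices, and remove them from $C^R$. In the case of a move, we also test for each $x\in X^R$ whether $\Out(x)\cap(V\setminus X)$ is empty. If it is not, we mark $x$ and remove it from $X^R$.

Every edge that newly leaves a part has an endpoint in $X$, so no vertex is missed. Each vertex is moved $O(\log n)$ times and is listed at most once. The additional cost and time are therefore $\Ot(n)$. The MECs are obtained from the objective with no pairs.
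\end{proof}

\subsection{Almost-Sure Reachability}

Let $G^+$ be the graph $G$ with one new vertex $z$ that has an edge to and from every vertex, including itself.

\begin{proposition}\label{prop:reach}
Given $T\subseteq V$, a query algorithm on $G^+$ can compute $\Win(\Reach(T))$ with expected cost and time $\Ot(n)$.
\end{proposition}

\begin{proof}
Define an MDP $P_T$ from $G^+$ as follows. Keep the edges into $z$ only if they start in $T\cup\{z\}$, and give the vertices of $T\cup\{z\}$ to player~1. Let $W=\Win(\Reach(T))$ in the input MDP. We claim that $W\cup\{z\}$ is the MEC of $P_T$ that contains $z$.

By Lemma~\ref{lem:known}(3), this set is an end-component. Conversely, consider any end-component that contains $z$. By Lemma~\ref{lem:known}(1), player~1 can reach $z$ with probability~1 from each of its other vertices. Such a play visits $T$ before $z$, and until it does so the two MDPs agree. Hence these vertices belong to $W$.

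It remains to run the algorithm of Proposition~\ref{prop:ec} on $P_T$ with queries to $G^+$. With each stored set $Y$ we also store $Y\setminus\{z\}$ and $Y\cap(T\cup\{z\})$. A query for the successors of a vertex in $V\setminus T$ uses the first copies. A query for the predecessors of $z$ uses the second copies. All other queries have the same answer in both graphs.
\end{proof}

\subsection{MDPs with Rabin Objectives}

\begin{theorem}\label{thm:main}
Let $\phi_1,\dots,\phi_k$ be Streett objectives of total size $b$ in an MDP with $n$ vertices. The sets $\Win(\phi_1),\dots,\Win(\phi_k)$ and $\Win(\phi_1\cup\dots\cup\phi_k)$ can be computed by a Las Vegas algorithm in expected time $\Ot\bigl(n\sqrt{k\,\MM(n,k)}+b\bigr)$.
\end{theorem}

\begin{proof}
For each $i$ we compute the union $T_i$ of the end-components that are good for $\phi_i$ by Proposition~\ref{prop:ec}. We then compute $\Win(\Reach(T_i))$ by Proposition~\ref{prop:reach}. By Lemma~\ref{lem:known}(2), this set is $\Win(\phi_i)$. Since $G$ is an induced subgraph of $G^+$, these are $k$ query algorithms on the common graph $G^+$. Each has expected cost $\Ot(n)$, and their expected times sum to $\Ot(kn+b)$. Theorem~\ref{thm:batch} gives the claimed bound, because $kn\le n\sqrt{k\,\MM(n,k)}$.

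By Lemma~\ref{lem:known}(2), the winning set of the union is $\Win(\Reach(T_1\cup\dots\cup T_k))$. We obtain it by one more application of Proposition~\ref{prop:reach}. Answering its queries directly from the adjacency matrix takes expected time $\Ot(n^2)$, which is within the bound.
\end{proof}

\begin{corollary}
In graphs and MDPs, the winning set of a Rabin objective with $k\le n$ pairs can be computed in expected time $\Ot(k^{0.686}n^2)$. For $k\le n^{0.32}$ the expected time is $\sqrt{k}\,n^{2+o(1)}$.
\end{corollary}

\begin{proof}
Write the objective as a union of $k$ Streett objectives of size $O(n)$, and insert the bounds on $\MM(n,k)$ into Theorem~\ref{thm:main}.
\end{proof}

The query bounds also have a consequence for a single objective. We use the usual quantum model with an oracle for the adjacency matrix and quantum read access to classical memory.

\begin{corollary}
In graphs and MDPs, the winning set of a Streett objective of size $b$ can be computed by a bounded-error quantum algorithm in time $\Ot(n^{3/2}+b)$. Every such algorithm needs $\Omega(n^{3/2})$ oracle calls, even for graphs and $b=O(n)$.
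\end{corollary}

\begin{proof}
We run the algorithms of Propositions~\ref{prop:ec} and~\ref{prop:reach} and keep the stored sets in search trees. Quantum search~\cite{BBHT98} finds a further element of a queried set, or reports that there is none, in time $\Ot(\sqrt n)$ with polynomially small error probability. A query of cost $c$ needs at most $c$ such searches. We stop the run when its cost or time exceeds a large constant multiple of the bound on its expectation.

For the lower bound, add self-loops to a graph and use the pairs $(\{v\},\{v+1\})$ for all $v$, counting modulo $n$. The winning set is nonempty exactly if the graph is strongly connected. Deciding this needs $\Omega(n^{3/2})$ oracle calls~\cite{DHHM06}.
\end{proof}

\end{document}
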